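\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Entire translators of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} We study the vertical translators of the Heisenberg group $(Nil_3,\bar g_\lambda)$ that are entire graphs, without assuming any symmetry. For small $\lambda$ we prove that the bowl is the only one. For $\lambda>\lambda_*=\frac49(\sqrt{13}-2)\approx0.7136$, and so for the standard metric, we prove that this is false. For every $\lambda$ we classify the entire translators asymptotic to the bowl, and in this class the threshold $\lambda_*$ is sharp. We also obtain, for small $\lambda$, a counterpart of the convexity theorem of Spruck and Xiao.}

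\section{Introduction}

A surface with unit normal $N$ and mean curvature $H$ is a \emph{soliton} of the mean curvature flow if $H=\langle N,V\rangle$ for a Killing field $V$; it then moves along the flow of $V$. When $V$ is a constant field of $\R^3$ one speaks of \emph{translators}, and those that are complete graphs are classified \cite{HIMW}. In particular a Bernstein theorem holds: an entire graph is convex by Spruck and Xiao \cite{SX}, hence it is the rotationally symmetric \emph{bowl} by Wang \cite{Wa}. In higher dimensions there are other entire solutions, both convex \cite{Wa} and non-convex \cite{DPW}.

The Heisenberg group $Nil_3$ is $\R^3$ with one of the metrics
$$\bar g_\lambda=dx^2+dy^2+\lambda\Big(dz+\frac{y\,dx-x\,dy}2\Big)^2,\qquad\lambda>0,$$
the standard one being $\bar g_1$. A \emph{vertical translator} is a soliton for $V=\lambda^{-1/2}\partial_z$. Pipoli \cite[Theorem 1.1]{Pi} classified the vertical translators invariant under a one-parameter group of isometries. Up to isometries exactly one of them is an entire graph, again called the bowl. Bueno \cite{Bu} recently classified the invariant solutions of $H=\langle N,V\rangle+\mathrm{const}$. We know of no earlier result on entire translators of $Nil_3$ without symmetry. Entire minimal graphs, by contrast, are known to form an infinite-dimensional family \cite{FM}.

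Put $\tau=\sqrt\lambda/2$. By \cite[Lemma 2.1]{Pi}, the graph $z=u(x,y)/\sqrt\lambda$ is a vertical translator if and only if
\begin{equation}\label{eq}
Q[u]:=\sum_{i,j}g^{ij}u_{ij}-1=0,\qquad g^{ij}=\delta_{ij}-\frac{p_ip_j}{W^2},
\end{equation}
where $p=(u_x+\tau y,\,u_y-\tau x)$ and $W^2=1+|p|^2$. Our first result shows that the validity of the Bernstein theorem depends on the metric.

\begin{Theorem}\label{main1}
Let $\lambda_*=\frac49(\sqrt{13}-2)$.
\begin{itemize}
\item[1)] There is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, every vertical translator that is an entire graph is a left translate of the bowl.
\item[2)] For every $\lambda>\lambda_*$, in particular for $\lambda=1$, there are entire vertical translators that are not invariant under any one-parameter group of isometries.
\end{itemize}
\end{Theorem}

Part 1) has no growth or curvature assumption. Part 2) comes from a classification valid for all $\lambda$. Let $(r,\theta)$ be polar coordinates, let $m=m(\lambda)\ge1$ be the largest integer with
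$$2m^2(4+\lambda)<(4+3\lambda)^2,$$
and, using the principal square root, set
$$\alpha_k=\frac{\tau^2-1-2ik\tau+\sqrt{(1-\tau^2)^2+4ik\tau(1+\tau^2)}}{2\tau^2},\qquad a_k=\re\alpha_k .$$

\begin{Theorem}\label{main2}
Fix $\lambda>0$. Let $\mathcal E$ be the set of entire solutions of \eqref{eq}, modulo additive constants, such that $u=r^2/2+O(r^{2-\eps})$ for some $\eps>0$.
\begin{itemize}
\item[1)] There is a bijection $c\mapsto u_c$ from $\mathbb C^m$ onto $\mathcal E$. If $k$ is the largest index with $c_k\ne c_k'$, then for some $\gamma<a_k$
$$u_c-u_{c'}=\re\big((c_k-c_k')\,r^{\alpha_k}e^{ik\theta}\big)+O(r^\gamma).$$
\item[2)] The left translates of the bowl are the $u_c$ with $c_2=\dots=c_m=0$. They exhaust $\mathcal E$ if and only if $\lambda\le\lambda_*$.
\item[3)] If $2k^2(4+\lambda)\neq(4+3\lambda)^2$ for all integers $k$, then every entire solution with $u=r^2/2+o(r^2)$ belongs to $\mathcal E$.
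\end{itemize}
\end{Theorem}

For $\lambda=1$ one has $m=2$ and $\alpha_2\approx1.845-1.010\,i$, so the new surfaces differ from the bowl by a two-armed spiral.

The tilted grim reapers of \cite{Pi} are not convex, so the theorem of \cite{SX} fails as stated in $Nil_3$. They satisfy $\det D^2u+\tau^2=0$, and this quantity is the Jacobian of the Gauss map $p$. It is its sign that survives.

\begin{Theorem}\label{main3}
If $\lambda$ is small enough, every solution of \eqref{eq} whose graph is complete satisfies $\det D^2u+\tau^2\ge0$ and $D^2u\ge-\tau^2I$.
\end{Theorem}

The constant $\lambda_0$ comes from compactness and is not explicit. We do not prove that one can take $\lambda_0=\lambda_*$: for $\lambda>\lambda_0$, entire solutions outside $\mathcal E$ are not excluded.

Section 2 contains the basic estimates and the linearized equation at infinity. In Section 3 we prove Theorem \ref{main2} and part 2) of Theorem \ref{main1}, by compactness arguments in the spirit of Savin \cite{Sa}. Section 4 proves Theorem \ref{main3}; the use of the Omori--Yau principle there follows \cite{SX}, with a different test function. Section 5 completes the proof of Theorem \ref{main1}, adapting Wang's idea \cite{Wa} that a solution with thin level sets cannot be entire.

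\section{Preliminaries}
\subsection{Graphs in $Nil_3$}

A \emph{solution} is a solution of \eqref{eq}, and $B_\rho$ is the closed disc $\{r\le\rho\}$. Rotations about the origin preserve solutions, and so do the left translations
$$u\mapsto u(x-x_0,y-y_0)+\tau(x_0y-y_0x)+\mathrm{const}.$$
The difference of two solutions obeys the strong maximum principle. If $u$ is a solution, then $u-\phi$ has no local maximum where $Q[\phi]<0$ and no local minimum where $Q[\phi]>0$. The bowl $u_0$ is the radial entire solution, and $u_0=r^2/2+O(r)$ by \cite[Theorem 1.1]{Pi}.

On the graph $\Sigma$ of a solution write $V=T+\nu N$, with $T$ tangent and $N$ pointing upward, so that $H=\nu=1/W$. Let $A$ be the shape operator, $K$ the intrinsic curvature and $J$ the rotation by $\pi/2$ for the orientation of the $(x,y)$-plane. By \cite[Section 3.1]{Da},
\begin{gather}
\nabla_XT=\nu(AX-\tau JX),\qquad d\nu(X)=-\langle AX-\tau JX,T\rangle,\label{D1}\\
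(\nabla_XA)Y-(\nabla_YA)X=-4\tau^2\nu\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big),\label{D2}\\
K=\det A+\tau^2-4\tau^2\nu^2.\label{D3}
\end{gather}
Vertical translations preserve the equation, so $\nu$ solves its linearization
\begin{equation}\label{jac}
\Delta\nu+\langle T,\nabla\nu\rangle+(|A|^2+\mathrm{Ric}(N))\nu=0,\qquad|\mathrm{Ric}(N)|\le2\tau^2 .
\end{equation}

\begin{Lemma}\label{basic}
\begin{itemize}
\item[1)] The Dirichlet problem for \eqref{eq} on $B_R$ is solvable for all smooth data.
\item[2)] A locally bounded sequence of solutions has a subsequence converging smoothly on compact sets.
\item[3)] On complete graphs with $\tau\le1$ one has $|A|+|\nabla\log\nu|\le C$, with $C$ universal.
\end{itemize}
\end{Lemma}
\proof
1) The matrix $g^{ij}$ has eigenvalues $1$ and $\nu^2$. Hence, if $\phi$ extends the data, $\phi\pm C(r^2-R^2)$ are barriers for large $C$. They bound $u$, and also $Du$ on $\partial B_R$. The functions $u_x-\tau y$ and $u_y+\tau x$ solve the linearization of \eqref{eq}, which has no zeroth order term, so $Du$ is bounded on $B_R$. The same bounds hold for $\sum g^{ij}u_{ij}=t$ with data $t\phi$, $0\le t\le1$, and \cite[Theorem 13.8]{GT} applies.

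2) It suffices to bound $W(0)$ when $0\le u\le M$ on $B_1$. We use Korevaar's method \cite{Ko}. Let $\phi=1-r^2-u/(2M)$ and $L=\Delta+\langle T,\nabla\,\cdot\,\rangle$. As $\phi$ is the restriction of an ambient function and $|H|\le1$, we have $|L\phi|\le C$ and $\langle\nabla\phi,T\rangle=-1/(2M)+O(\nu)$. The function $(e^{k\phi}-1)/\nu$ has a positive interior maximum, where \eqref{jac} gives $k^2|\nabla\phi|^2\le Ck+2\tau^2$. For large $k$ this forces $|\nabla\phi|<1/(4M)$, hence $\nu\ge c>0$, at that point. This bounds $W(0)$.

3) If $|A|$ were unbounded, the usual blow-up at points of almost maximal curvature would give a complete non-flat minimal surface in $\R^3$ with $\nu\ge0$. Either $\nu\equiv0$ or the surface is stable. In both cases it is a plane \cite{FS}, a contradiction. The Harnack inequality and interior estimates for \eqref{jac} then bound $\nabla\log\nu$. \cvd

\subsection{The equation at infinity}

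Let $s=\log r$, $p_0=(x+\tau y,y-\tau x)$, and let $\perp$ denote rotation by $\pi/2$ in the plane. Since $W^2g^{ij}=\delta_{ij}+p_i^\perp p_j^\perp$, the quantity $\PP[w]:=W^2Q[r^2/2+w]$ equals
\begin{equation}\label{P}
\PP[w]=\LL w+1+w_{xx}+w_{yy}+2D^2w(p_0^\perp,Dw^\perp)+D^2w(Dw^\perp,Dw^\perp),
\end{equation}
where
$$\LL w=D^2w(p_0^\perp,p_0^\perp)=\big[(\tau\partial_s+\partial_\theta)^2-2\tau(\tau\partial_s+\partial_\theta)+(1+\tau^2)\partial_s\big]w .$$
Put $|w|_*=r|Dw|+r^2|D^2w|$. Wherever $|w|_*+|h|_*\le r^2$,
\begin{equation}\label{err}
\big|\PP[w+h]-\PP[w]-\LL h\big|\le Cr^{-2}(1+|w|_*+|h|_*)\,|h|_* .
\end{equation}
The operator $\LL$ commutes with dilations. In the local coordinates $t=(\tau\theta-s)/(1+\tau^2)$, $\xi=\theta-2\tau t$ it is the heat operator $\partial_\xi^2-\partial_t$.

The function $r^\alpha e^{ik\theta}$ lies in the kernel of $\LL$ exactly when
$$\tau^2\alpha^2+(1-\tau^2+2ik\tau)\alpha-k^2-2ik\tau=0 .$$
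For $k=0$ the roots are $0$ and $1-\tau^{-2}$; if $\tau=1$ the second solution is $\log r$. For $k\ge1$ one root is $\alpha_k$ and the other has negative real part. We call the real parts of all these roots \emph{exponents}. They form a discrete set, and the nonnegative ones are
$$0\le a_0=\max(0,1-\tau^{-2})<a_1=\alpha_1=1<a_2<\cdots,$$
with $a_k$ growing like $\sqrt k$. The real part $X$ of the square root in $\alpha_k$ satisfies $X^2-4k^2\tau^2(1+\tau^2)^2X^{-2}=(1-\tau^2)^2$, and $a_k<2$ means $X<1+3\tau^2$. Therefore
\begin{equation}\label{thr}
a_k<2\iff k^2(1+\tau^2)<2(1+3\tau^2)^2\iff2k^2(4+\lambda)<(4+3\lambda)^2,
\end{equation}
and likewise with equalities. So $a_m<2\le a_{m+1}$, and $m\ge2$ if and only if $9\lambda^2+16\lambda>16$, that is $\lambda>\lambda_*$.

Let $\HH_a$ be the finite-dimensional space of real combinations of the above solutions with exponent $a$. It is invariant under dilations, and it is $\{0\}$ if $a$ is not an exponent. By Fourier expansion in $\theta$, a solution of $\LL v=0$ on $\R^2\setminus\{0\}$ with $|v|\le C\max(r^\gamma,r^\beta)$ lies in the sum of the $\HH_a$ with $\gamma\le a\le\beta$.

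\subsection{A compactness result}

Equation \eqref{eq} degenerates at infinity. The next lemma replaces the missing elliptic estimates by an argument that uses the topology of the plane.

\begin{Lemma}\label{cpt}
Let $\tau_j\to\tau\ge0$, $R_j\to\infty$, $0<M_j=o(R_j^2)$, and let $\Omega\subset\R^2\setminus\{0\}$ be open. Let $u_j$ be solutions with parameter $\tau_j$ and let $w_j$ be smooth. Suppose that, uniformly on $R_jC$ for each compact $C\subset\Omega$,
$$|w_j|_*=o(R_j^2),\qquad\PP[w_j]=o(M_j),\qquad u_j-r^2/2-w_j=O(M_j).$$
Then a subsequence of $v_j=M_j^{-1}(u_j-r^2/2-w_j)(R_j\,\cdot)$ converges locally uniformly in $\Omega$ to a smooth solution of $\LL v=0$.
\end{Lemma}
\proof
For $\phi\in C^2$, \eqref{err} gives $\PP[w_j+M_j\phi(\cdot/R_j)]=M_j(\LL\phi+o(1))$. Hence:
\begin{itemize}
\item[$(*)$] if $\LL\phi<0$ on a compact set, then for large $j$ neither $v_j-\phi$ nor $-v_j-\phi$ has a local maximum in that set.
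\end{itemize}
It is enough to show that $v_j(P_j)-v_j(P_j')\to0$ whenever $P_j$ and $P_j'$ tend to the same point $P_0$. The Arzel\`a--Ascoli argument then gives a locally uniform limit. By $(*)$ it is a viscosity solution of the heat equation, and so it is smooth.

Suppose this fails. Use coordinates $(\xi,t)$ centred at $P_0$ and normalize $|v_j|\le1$ nearby. After passing to a subsequence and changing $P_j'$, we may assume that $v_j(P_j)\to v^+$ and $v_j(P_j')\to v^-<v^+$, where $v^-$ is the lower limit of $v_j(P)$ as $j\to\infty$ and $P\to P_0$. Put
$$h=\frac{v^+-v^-}{20},\qquad k=\frac7h,\qquad\kappa=\frac{v^+-v^-}{2e^{6k}},\qquad h'=\frac\kappa{40}.$$
After a parabolic dilation, $|v_j|\le1$ and $v_j\ge v^--\kappa/4$ on $[-5,5]\times[-1,1]$ for large $j$.

Let $\phi=3\xi^2+9t$, so that $\LL\phi<0$. In $[-1,1]\times[-h,1]$ consider the component of $\{v_j-\phi>(v_j-\phi)(P_j)-h/2\}$ containing $P_j$. It misses the top and the lateral sides, where $\phi\ge2.1$. By $(*)$ it reaches the bottom. So there is an arc $\Gamma\subset\{|\xi|<1\}$ from $P_j$ to $\{t=-h\}$ on which $v_j\ge v^+-10h=(v^++v^-)/2$. The same argument for $-v_j$, $P_j'$ and $h'$ gives a point $P''$ with $|\xi|<1$, $t=-h'$ and $v_j(P'')\le v^-+\kappa/4$.

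The arc $\Gamma$ separates the lateral sides of $[-5,5]\times[-h,-h'/2]$. Let $D$ be the component of its complement in this rectangle that contains $P''$. By symmetry we may assume $D\subset\{\xi<1\}$. The function
$$\psi=v^--\frac\kappa4+\kappa\big(e^{k(\xi+5+6t/h)}-1\big)-C(t+h')_+^3$$
has $\LL\psi>0$. Moreover $\psi\le v_j$ on $\Gamma\cap\partial D$ and on the left and bottom parts of $\partial D$, and also on the top part if $C$ is large. By $(*)$, $v_j(P'')\ge\psi(P'')\ge v^-+3\kappa/4$, a contradiction. \cvd

\section{Translators asymptotic to the bowl}

In this section $\lambda$ is fixed and $\eta=2-a_m\in(0,1]$. We say that a real function has \emph{order at most $a$} if it is a finite sum of terms $c\,r^\alpha(\log r)^le^{ik\theta}$ with $\re\alpha\le a$. We call $w$ \emph{admissible} if $w$ has order at most $a_m$ and $\PP[w]$ has order at most $-1$.

Let $w$ and $h$ have order at most $a_m$ and $a\le a_m$ respectively. By \eqref{P}, $\PP[w+h]-\PP[w]-\LL h$ has order at most $a-\eta$. Moreover $\LL$ maps each space $r^\alpha e^{ik\theta}\mathbb C[\log r]$ onto itself. So an error $\PP[w]$ of order at most $a$ is improved by $\eta$ if we add to $w$ a solution of $\LL h=-\PP[w]$. Finitely many such steps prove the following.

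\begin{Lemma}\label{formal}
There is an admissible $w^{m+1}$ of order at most $0$. If $w$ is admissible and $h\in\HH_a$ with $0\le a\le a_m$, then $w+h+h'$ is admissible for some $h'$ of order at most $a-\eta$.
\end{Lemma}

Fix a choice of $h'$ for each pair $(w,h)$. Given $c\in\mathbb C^m$, define for $k=m,\dots,1$ the admissible functions
$$w^k=w^{k+1}+\re(c_kr^{\alpha_k}e^{ik\theta})+h',$$
and put $U_c=r^2/2+w^1$, modified on $B_1$ so as to be smooth. Note that $w^k$ depends only on $c_k,\dots,c_m$.

\begin{Lemma}\label{expand}
Let $u$ be an entire solution, $w$ admissible and $v=u-r^2/2-w$. Suppose that $0\le a<2$ and $v=O(r^\beta)$ for all $\beta>a$. Then $v-h=O(r^\gamma)$ for some $h\in\HH_a$ and $\gamma<a$. The same holds for $a=2$ if $v=o(r^2)$ and $\HH_2=\{0\}$.
\end{Lemma}
\proof
If $a<2$, choose $-\frac12<\gamma<a<\beta<2$ so close to $a$ that $[\gamma,\beta]$ contains no exponent other than $a$, and $\beta+\max(a_m,\beta)-2<\gamma$. If $a=2$, take $\beta=2$ and $\gamma\in(a_m,2)$. For $n\ge1$ let $E_n$ be the distance from $v$ to $\HH_a$ in the sup norm on $A_n=\{2^n\le r\le2^{n+2}\}$, attained at $h_n$. Then $2^{-\beta n}E_n\to0$. Comparing $h_l$ and $h_{l+1}$ on $A_l\cap A_{l+1}$ gives
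\begin{equation}\label{tel}
\sup_{A_n}|h_{l+1}-h_l|\le C(1+|n-l|)\,2^{a(n-l)}(E_l+E_{l+1}).
\end{equation}
If $E_n=O(2^{\gamma n})$, summing \eqref{tel} shows that $h_n$ converges to some $h\in\HH_a$ with $v-h=O(r^\gamma)$.

Suppose instead that $2^{-\gamma n}E_n$ is unbounded. We select scales as in the method of P\'olya peaks. Let $\mu(n)=\max(2^{\gamma n},2^{\beta n})$ and let $n_j$ maximize $E_n/\mu(n-j)$. Put $M_j=E_{n_j}$ and $R_j=2^{n_j}$. Since $\mu$ is submultiplicative, $E_n\le M_j\mu(n-n_j)$ for all $n$. Also $M_jR_j^{-\gamma}\ge\max_{n\le j}2^{-\gamma n}E_n\to\infty$, so $R_j\to\infty$. By \eqref{tel}, the functions $v_j=M_j^{-1}(v-h_{n_j})(R_j\,\cdot)$ satisfy $|v_j|\le C\max(r^\gamma,r^\beta)$ for $r\ge2/R_j$.

At scale $R_j$ we have $|h_{n_j}|_*=O(R_j^\beta)$, and $h_{n_j}=0$ if $a=2$. So \eqref{err} gives $\PP[w+h_{n_j}]=o(R_j^\gamma)=o(M_j)$. By Lemma \ref{cpt}, a subsequence of $v_j$ converges to a solution of $\LL v_\infty=0$, and the growth bound puts $v_\infty$ in $\HH_a$. But each $v_j$ has distance $1$ from $\HH_a$ on $\{1\le r\le4\}$, a contradiction. \cvd

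For the construction of solutions fix $c$, write $U=U_c$, and choose $a_0<\gamma_1<\gamma_2<1$.

\begin{Lemma}\label{mp}
There is $C$ such that every solution $u$ on $B_\rho$, $\rho\ge1$, satisfies
$$\max_{B_\rho}\pm(u-U)\le\max_{\partial B_\rho}\pm(u-U)+C\rho^{\gamma_1}.$$
\end{Lemma}
\proof
We treat the sign $+$; the other is symmetric. Take $\rho_0$ large and $M=\rho_0^{2-\eta/2-\gamma_1}$. We have $\LL r^{\gamma_1}=\gamma_1(\tau^2\gamma_1+1-\tau^2)r^{\gamma_1}>0$, so \eqref{err} gives $Q[U-Mr^{\gamma_1}]<0$ for $r\ge\rho_0$. On $\{\rho_0\le r\le2\rho_0\}$ we have $U-u_0=o(M\rho_0^{\gamma_1})$ as $\rho_0\to\infty$. Hence for a suitable constant $C_0$ the function $u_0+C_0$ is smaller than $U-Mr^{\gamma_1}$ on $\partial B_{\rho_0}$ and larger on $\partial B_{2\rho_0}$.

Let $\Psi$ be $u_0+C_0$ for $r\le\rho_0$, be $U-Mr^{\gamma_1}$ for $r\ge2\rho_0$, and be the minimum of the two in between. Locally $\Psi$ is a minimum of supersolutions, so $u-\Psi$ attains its maximum over $B_\rho$ on the boundary. Finally $|\Psi-U|\le C(1+r)^{\gamma_1}$. \cvd

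\begin{Proposition}\label{exist}
For each $c\in\mathbb C^m$ there is an entire solution $u_c$ with $u_c-U_c=O(r^\gamma)$ for some $\gamma<1$. It is unique up to an additive constant.
\end{Proposition}
\proof
Let $u^R$ be the solution on $B_R$ equal to $U$ on $\partial B_R$. By Lemma \ref{mp}, $\osc_{B_R}(u^R-U)\le MR^{\gamma_2}$ for a constant $M$ and all $R\ge1$. Let $C_1=2\sum_{k\ge1}2^{1-a_k}$ and choose $\vartheta\in(0,\frac12)$ with $2C_1\vartheta<\vartheta^{\gamma_2}$. We claim that for large $\rho$ every solution $u$ on $B_\rho$ satisfies
$$\osc_{B_\rho}(u-U)\le M\rho^{\gamma_2}\quad\Longrightarrow\quad\osc_{B_{\vartheta\rho}}(u-U)\le M(\vartheta\rho)^{\gamma_2}.$$

Take counterexamples $u_j$ with $\rho_j\to\infty$, normalized by $u_j(0)=U(0)$. By Lemma \ref{cpt}, a subsequence of $v_j=(u_j-U)(\rho_j\,\cdot)/(M\rho_j^{\gamma_2})$ converges on $\{0<r<1\}$ to a solution of $\LL v=0$ with $|v|\le1$. Its Fourier expansion contains only bounded terms, so
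$$|v-b_0-b_1r^{a_0}|\le C_1r\qquad\text{for }r\le\tfrac12,$$
with constants $b_0,b_1$, and $b_1=0$ if $a_0=0$. By Lemma \ref{mp} and $\gamma_1<\gamma_2$, the limit $b_0$ of $v$ at the origin lies between the extrema of $v$ on every circle. Since $a_0<1$, this forces $b_1=0$. Thus $\osc_{\partial B_\vartheta}v\le2C_1\vartheta$. Lemma \ref{mp} now gives $\osc_{B_\vartheta}v_j<\vartheta^{\gamma_2}$ for large $j$, a contradiction.

Iterating the claim from $\rho=R$ inward, we get $\osc_{B_\rho}(u^R-U)\le C\rho^{\gamma_2}$ for $1\le\rho\le R$, with $C$ independent of $R$. By Lemma \ref{basic}, a subsequence of $u^R-u^R(0)$ converges to the required solution.

Let $u$ and $u'$ be two such solutions. The only exponents in $[0,1)$ are $a_0$ and $0$. So Lemmas \ref{expand} and \ref{formal} give an admissible $w$ with $u-r^2/2-w\to0$. Put $v'=u'-r^2/2-w$ and $a=\inf\{\beta:v'=O(r^\beta)\}<1$. If $a<0$, then $v'\to0$. Otherwise Lemma \ref{expand} gives $v'=h+O(r^\gamma)$ with $\gamma<a$ and $0\ne h\in\HH_a$, and $h$ is radial. In all cases $u'-u$ has a limit in $[-\infty,\infty]$ at infinity. By the maximum principle it is constant. \cvd

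\noindent\emph{Proof of Theorem \ref{main2}.}
Let $u\in\mathcal E$. Suppose that $v=u-r^2/2-w^{k+1}$ is $O(r^\gamma)$ for some $\gamma<\min(a_{k+1},2)$, as is the case for $k=m$. By Lemma \ref{expand}, $\inf\{\beta:v=O(r^\beta)\}$ is negative or an exponent, so it is at most $a_k$. The same lemma with $a=a_k$ gives $c_k$ such that $u-r^2/2-w^k=O(r^{\gamma'})$ with $\gamma'<a_k$. After $m$ steps, Proposition \ref{exist} shows that $u=u_c$ up to a constant. The formula for $u_c-u_{c'}$ follows from the definition of $U_c$, and it shows that $c$ is unique. This proves 1).

The bowl is radial, so it corresponds to $c=0$. Its left translates have the form
$$r^2/2-(x_0+\tau y_0)x-(y_0-\tau x_0)y+O(r^\gamma),\qquad\gamma<1.$$
Every linear term occurs, so these are the $u_c$ with $c=(c_1,0,\dots,0)$. With \eqref{thr} this proves 2). Part 3) is the case $a=2$ of Lemma \ref{expand}. \cvd

\noindent\emph{Proof of Theorem \ref{main1}, part 2).}
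Here $m\ge2$; take $c_2\ne0$. A one-parameter group preserving the graph of $u_c$ projects to a nontrivial group of translations or rotations of the plane. In the first case $u_c$ is affine along a line, which contradicts $u_c\sim r^2/2$. In the second case, after a left translation, the group consists of screw motions about the $z$-axis. The pitch is zero, because the graph meets the axis only once. So $u_c$ is a left translate of the bowl, contradicting Theorem \ref{main2}. \cvd

\section{The Gauss map of complete graphs}

In this section we prove Theorem \ref{main3}. Let $\Sigma$ be a complete graph and $\kappa=\tau\nu$. Let $S$ be the endomorphism of $T\Sigma$ that represents $D^2u$ in the induced metric. By \eqref{eq} and \cite[Lemma 2.1]{Pi},
$$\mathrm{tr}\,S=1,\qquad A=\nu S-\tau(T\otimes JT+JT\otimes T),$$
and $\det D^2u+\tau^2=W^2(\det S+\kappa^2)$.

On the open set $\Sigma^-=\{\det S+\kappa^2<0\}$ the endomorphism $S-\kappa J$ has eigenvalues $-w<0$ and $1+w$. Let $f_1$ be a unit eigenvector for $-w$, let $f_2=-Jf_1$, and put $q=1+2w$. Write $T=af_1+bf_2$, so that $a^2+b^2+\nu^2=1$. In this frame
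$$A=\begin{pmatrix}-\nu w-2\tau ab&\tau(2a^2-1)\\ \tau(2a^2-1)&\nu(1+w)+2\tau ab\end{pmatrix}.$$
We identify $X_1f_1+X_2f_2$ with $(X_1,X_2)$ and with $X_1+iX_2$. With $\omega_k=\langle\nabla_{f_k}f_1,f_2\rangle$ we have
$$\mathcal DX:=\dive X+i\curl X=(f_1-if_2+\omega_2+i\omega_1)X .$$
Define the vector field $\mu$ by $\omega=(2\kappa a-wb,\,-wa)+w\mu$.

\begin{Lemma}\label{struct}
On $\Sigma^-$ we have
\begin{align*}
\nabla a&=\big(-w(1-a^2),\ -2\kappa(1-a^2)-wab\big)+wb\,\mu,\\
\nabla b&=\big(wab,\ (1+w)\nu^2+2\kappa ab+wa^2\big)-wa\,\mu,\\
\nabla\log\nu&=\big(wa,\ 2\kappa a-(1+w)b\big),\\
\nabla\log w&=(wa,\ 2\kappa a-wb)+(2\kappa+iq)\mu,\\
\curl(w\mu)&=-w^2-w(b\mu_1+a\mu_2).
\end{align*}
\end{Lemma}
\proof
The first three formulas are \eqref{D1} written in the frame. Using them, the two components of \eqref{D2} become
\begin{align*}
f_1w&=2\kappa\omega_1-q\omega_2-w(1+w)a+2\kappa wb-4\kappa^2a,\\
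f_2w&=q\omega_1+2\kappa\omega_2+w(1+w)b-2\kappa a,
\end{align*}
which is the fourth formula. By \eqref{D3}, $K=-w(1+w)\nu^2-2\kappa qab-4\kappa^2(1-a^2)$. Differentiating with the first four formulas gives
$$\curl(2\kappa a-wb,\,-wa)=w^2-K+w(b\mu_1+a\mu_2).$$
The last formula follows from $\curl\omega=-K$. \cvd

In particular $|\nabla\log\nu|\ge w|T|-2\tau$, while $|A|\ge w\nu-\tau$. By Lemma \ref{basic}, $w$ has a universal upper bound for $\tau\le1$. Put
$$\sigma=(w+b^2+\nu^2)^{1/2},\qquad(\hat w,\hat b,\hat\nu)=(w/\sigma^2,\,b/\sigma,\,\nu/\sigma).$$
The point $(\sigma,a,\hat w,\hat b,\hat\nu)$ lies on the smooth manifold
$$\{\hat w+\hat b^2+\hat\nu^2=1,\ \ a^2+\sigma^2(1-\hat w)=1\},$$
in a fixed compact subset $\mathcal K=\{0\le\sigma\le C,\ \hat w\ge0,\ \hat\nu\ge0\}$.

Let $\chi=\arg(\nu+ib)$. Let $\zeta$ be a smooth function equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. For small $\eps\ge0$ define
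$$G=\log w-F,\qquad F=\zeta(\hat w)\log\big(\cosh2\tau\chi+a\sinh2\tau\chi\big)-\eps w(1-\nu^2).$$
The function $F$ is bounded and does not depend on the sign of $f_1$.

\begin{Lemma}\label{levi}
There are $\eps,\tau_1,c>0$ with the following property for $\tau\le\tau_1$. On $\Sigma^-$, $\Delta G$ is a continuous function of $(w,a,b,\nu,\nabla G)$, defined for $w>0$ and $\nu\ge0$, and this function is at least $cw$ when $\nabla G=0$.
\end{Lemma}
\proof
Let $\RR_n$ be the set of expressions $\sigma^n\Phi$, where $\Phi$ is a smooth function of $(\sigma,a,\hat w,\hat b,\hat\nu)\in\mathcal K$ and of small $(\tau,\eps)$. Thus $w\in\RR_2$ and $b,\nu,\kappa\in\RR_1$. Regard $F$ as a function of $(w,a,b,\nu)$. Thanks to the cutoff, $wF_w$, $F_a$, $\sigma F_b$ and $\sigma F_\nu$ belong to $\RR_0$, and they vanish for $\tau=\eps=0$.

\emph{Step 1: a formula for $\Delta G$.} By Lemma \ref{struct}, $\nabla G=\Theta+\Lambda\mu$, where $\Theta$ depends only on $(w,a,b,\nu)$ and
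$$\Lambda=(1-wF_w)(2\kappa+iq)-wbF_a+waF_b .$$
Inspecting the terms gives $\Theta_1\in\RR_2$, $\Theta_2\in\RR_1$, $\re\Lambda\in\RR_1$ and $\im\Lambda\in\RR_0$. For small $\tau$ and $\eps$ we have $\im\Lambda\ge\frac12$. Now
$$\Delta G=\mathcal D\Theta+\mu\,(f_1-if_2)\Lambda+\Lambda(\dive\mu+i\curl\mu)$$
is real. Multiplying by $\bar\Lambda$ and taking imaginary parts eliminates $\dive\mu$:
\begin{equation}\label{DG}
-(\im\Lambda)\,\Delta G=|\Lambda|^2\curl\mu+\im\Big(\bar\Lambda\big(\mathcal D\Theta+\mu\,(f_1-if_2)\Lambda\big)\Big).
\end{equation}
By Lemma \ref{struct},
$$\curl\mu=-w-b\mu_1-a\mu_2-\mu_2f_1\log w+\mu_1f_2\log w,$$
and the right side of \eqref{DG} is a function of $(w,a,b,\nu)$ and of $\mu=(\nabla G-\Theta)/\Lambda$. This proves the first assertion.

\emph{Step 2: homogeneity.} From now on put $\nabla G=0$, that is $\mu=-\Theta/\Lambda$. Then $\mu_1\in\RR_1$ and $\mu_2\in\RR_2$. It follows that $\omega,\nabla\log w,\nabla a\in\RR_1$ and $\nabla b,\nabla\nu,\nabla\sigma\in\RR_2$. So differentiation along $f_1$ or $f_2$ maps $\RR_n$ to $\RR_{n+1}$. Every term on the right of \eqref{DG} is then in $\RR_2$, and $\Delta G=\sigma^2\Phi$ with $\Phi\in\RR_0$.

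\emph{Step 3: $\Phi$ vanishes on $\{\hat w=0\}$.} Set $w=0$, with $\sigma>0$, in the formulas of Lemma \ref{struct}. They give $\nabla a=(0,-2\kappa(1-a^2))$ and $\nabla\chi=(0,\nu)$. Hence
$$\nabla\log\big(\cosh2\tau\chi+a\sinh2\tau\chi\big)=(0,2\kappa a),$$
and so $\Theta=0$ on $\{w=0\}$. Since $\nabla w$ is also a multiple of $w$, the quantities $\mu$, $\mathcal D\Theta$ and $\curl\mu$ all vanish there. Therefore $\Delta G=w\Phi_1$ with $\Phi_1\in\RR_0$.

\emph{Step 4: $\Phi_1>0$.} Let first $\tau=\eps=0$. Then $\Lambda=iq$, $\Theta=w(a,-b)$, $\mu=w(b,a)/q$ and $\nabla w=0$. We find
$$\curl\mu=-w-\frac{w|T|^2}q,\qquad\dive\Theta=w\Big(-q+|T|^2\Big(1+w-\frac wq\Big)\Big),$$
so $\Delta G=\dive\Theta-q\curl\mu=2w|T|^2(1+w)^2/q$. Hence for $\tau=0$
$$\Phi_1=2|T|^2(1+w)^2/q+\eps\,\Xi,\qquad\Xi\in\RR_0 .$$
Still with $\tau=0$, at a point with $T=0$ the term $w(1-\nu^2)=w(a^2+b^2)$ has zero gradient. There $\nabla w=0$, so $\Delta\log w=0$ by the computation just made, and $\Delta G=2\eps w(|\nabla a|^2+|\nabla b|^2)\ge2\eps w$. So $\Xi\ge2$ on $\{T=0\}$. We can therefore fix $\eps>0$ such that $\Phi_1>0$ on $\mathcal K$ for $\tau=0$. By compactness, $\Phi_1\ge c>0$ on $\mathcal K$ for all small $\tau$. \cvd

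\noindent\emph{Proof of Theorem \ref{main3}.}
Let $\tau\le\tau_1$ and suppose that $\Sigma^-\ne\emptyset$. The function $G$ is bounded above and tends to $-\infty$ as $w\to0$. The surface $\Sigma$ is complete with bounded curvature. Apply the Omori--Yau principle \cite{Ya} to a smooth convex nondecreasing function of $G$ that vanishes exactly on $\{G\le\sup G-1\}$, extended by zero to $\Sigma$. We obtain points along which $G\to\sup G$, $\nabla G\to0$ and $\limsup\Delta G\le0$. Along a subsequence $(w,a,b,\nu)$ converges, and the limit of $w$ is positive. This contradicts Lemma \ref{levi}.

So $\det S\ge-\kappa^2$. Since $\mathrm{tr}\,S=1$, the eigenvalues of $S$ are at least $-\kappa^2$. The induced metric $I+p\otimes p$ is at most $W^2I$, hence $D^2u\ge-\tau^2I$. \cvd

\section{Entire graphs for small $\lambda$}

Throughout this section $\tau\le\frac14$ is so small that Theorem \ref{main3} holds, and $u$ is an entire solution with $u(0)=0$. Put $K_t=\{u\le t\}$. Let $\ell(t)$ be $1$ plus the width of the narrowest strip containing $K_t\cap B_{\sqrt t}$. The function $\ell$ is nondecreasing, and $\ell(t)\to\infty$ because $u$ is entire. We first show that $\ell$ grows like $\sqrt t$.

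\begin{Lemma}\label{strip}
There is a universal $\delta_1>0$ with the following property. Suppose that $d\ge1$, $\sqrt t\le\delta_1L$, $dL\le\delta_1t$ and $K_{2t}\cap[-L,L]^2\subset\{|y|<d\}$. Then:
\begin{itemize}
\item[1)] an arc $\Gamma\subset[-L,L]\times(-d,d)$ joins $\{x=-L\}$ to $\{x=L\}$, and $u\le20dL\le t$ on $\Gamma$;
\item[2)] $\ell(2t)\le\ell(t)+100\,d\sqrt t/L$.
\end{itemize}
\end{Lemma}
\proof
Note that $d\le\delta_1^2\sqrt t$. We take $\delta_1$ small whenever needed.

1) On $(-L,L]\times[-d,d]$ let $\phi=\tau xy+2y^2+1+\psi(x)$, where $\psi=20dL\log(1+x/L)$. For $\phi$ we have $p=(\psi'+2\tau y,\,4y)$ and
$$W^2Q[\phi]=3+3p_1^2-p_2^2-2\tau p_1p_2-(1+p_2^2)\frac{\psi'^2}{20dL}.$$
This is positive because $\psi'\ge10d$, $p_1\ge\frac45\psi'$ and $|p_2|\le4d\le p_1/2$. Moreover $\phi\le20dL$. The component of $\{u<\phi\}$ containing the origin does not meet $\{|y|=d\}$, and it stays away from $\{x=-L\}$, where $\phi\to-\infty$. As $u-\phi$ has no local minimum, this component reaches $\{x=L\}$. A rotation by $\pi$ gives the other half of $\Gamma$.

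2) We use a family of supersolutions. For $y_0\in\R$ and $0<\rho\le\infty$, let $\gamma$ be the inverse of the function
$$z\mapsto y_0+z/\rho-2d\exp\big(-z/(12d^2)\big).$$
Then $0<\gamma'\le\rho$ and $0\le\gamma''\le\gamma'^2/(12d^2)$. Let $\varphi(x)$ satisfy $|\varphi'|\le1$ and $0\le\varphi''\le1/(4\rho)$. Put $Y=y+\varphi(x)$ and $h=\tau xy+\gamma(Y)$. For $h$ we have $p=(2\tau y,0)+\gamma'DY$, so $|p^\perp\cdot DY|=2\tau|y|$ and $W\ge\gamma'$. Hence on $\{|y|\le d\}$
$$Q[h]\le\tau+\frac{3d^2\gamma''}{\gamma'^2}+\gamma'\varphi''-1<0 .$$

Let $(x_+,y_+)$ be a highest point of $K_{2t}\cap B_{\sqrt{2t}}$, and let $y_-$ be the ordinate of a lowest one. Thus $\ell(2t)\le1+y_+-y_-$. Let $\Omega$ be the part of $[-L,L]\times[-d,d]$ above $\Gamma$. Put $c=3d/L$ and $\epsilon=d\sqrt t/L$. Each point of $\Omega\cap\{x=x_+,\ y\le y_+\}$ lies between $(x_+,y_+)$ and a point of $\Gamma$. Since $D^2u\ge-I$, we have $u\le2t+d^2$ at such points.

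First take $\rho=\infty$, $y_0=y_+$ and $\varphi=c|x-x_+|$, separately on each side of $\{x=x_+\}$. The region $\Omega\cap\{Y<y_+\}$ does not reach $\{|x|=L\}$. On it $\gamma(Y)\ge0$, and $h\to\infty$ as $Y\to y_+$. Comparison gives $u\le h+2t+d^2+dL$. Where $Y\le y_+-\epsilon$ we have $\gamma(Y)\le12d^2\log(2L/\sqrt t)\le12d^2\log(2\sqrt t/d)$, which is small compared with $t$. So
\begin{equation}\label{tent}
u\le3t\quad\text{on }\Omega\cap\{y+c|x-x_+|\le y_+-\epsilon\}.
\end{equation}

Next take $\varphi=c\sqrt{t+(x-x_+)^2}$, $\rho=t/(12\epsilon)$ and $y_0=y_+-37\epsilon$. On the region $\Omega\cap\{Y<y_+-\epsilon\}$ we have $\gamma(Y)\ge0$, and $\gamma(y_+-\epsilon)\ge3t$. By \eqref{tent} and part 1), $u\le h+21dL$ on the boundary of this region, hence inside it. Since $\exp(-t/(24d^2))\le d/\sqrt t\le\sqrt t/L$, we have $\gamma(Y)\le t/2$ for $Y\le y_0-2\epsilon$. Also $\varphi\le7\epsilon$ for $|x|\le\sqrt t/2$. Therefore
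$$u\le t\quad\text{on }\Omega\cap\{|x|\le\sqrt t/2,\ y\le y_+-46\epsilon\}.$$
After a rotation by $\pi$ the same argument applies below $\Gamma$. So $K_t\cap B_{\sqrt t}$ contains the rectangle $\{|x|\le\sqrt t/2,\ y_-+46\epsilon\le y\le y_+-46\epsilon\}$, which may be empty. In any case $\ell(t)\ge\ell(2t)-92\epsilon$. \cvd

\begin{Proposition}\label{thick}
There is $\delta>0$ such that, for all small $\tau$, $\ell(t)>\delta\sqrt t$ for all $t>0$.
\end{Proposition}
\proof
Fix $k\ge\max(3,2/\delta_1)$ with $1+1400/k\le2^{1/10}$. Put $\delta=\delta_1/(2k^2)$ and assume $\tau\le1/k$. Suppose that $\ell(t)\le\delta\sqrt t$ for some $t$, and let $L=k\sqrt t$. Rotate the plane so that $K_t\cap B_{\sqrt t}\subset\{|y|<\ell(t)\}$.

The function $\bar u=u+\tau^2r^2/2$ is convex and vanishes at the origin. Hence the convex set $C=\{\bar u\le3t\}\cap[-L,L]^2$ satisfies
$$K_{2t}\cap[-L,L]^2\subset C\subset2k\,(K_t\cap B_{\sqrt t})\subset\{|y|<2k\ell(t)\}.$$
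By part 1) of Lemma \ref{strip}, $C$ meets both lines $\{x=\pm L\}$. If $(0,y)\in C$ then $(0,y/3)\in K_t\cap B_{\sqrt t}$, so the chord $C\cap\{x=0\}$ has length at most $3\ell(t)$. Take supporting lines of $C$ at the two ends of this chord. Their vertical distance is affine in $x$ and nonnegative on $[-L,L]$, so it is at most $6\ell(t)$ there. Thus $C$ lies in a strip of width $6\ell(t)$. After another rotation, part 2) of Lemma \ref{strip} applies with $d=7\ell(t)$ and with $L/2$ in place of $L$. It gives
$$\ell(2t)\le2^{1/10}\ell(t)\le\delta\sqrt{2t}.$$
By induction, $\ell(t)=O(t^{1/10})$ as $t\to\infty$.

Now let $t$ be large, $L=t^{3/4}$ and $d=\ell(2t^{3/2})=O(t^{3/20})$. After a rotation the hypotheses of Lemma \ref{strip} hold, so $\ell(2t)\le\ell(t)+O(t^{-1/10})$. Summing over dyadic values of $t$ shows that $\ell$ is bounded, a contradiction. \cvd

\begin{Lemma}\label{blow}
Let $u_j$ be entire solutions with parameters $\tau_j\to0$ and $u_j(0)=0$. If $R_j\ge j(1+|Du_j(0)|)$, then $\tilde u_j=R_j^{-2}u_j(R_j\,\cdot)$ converges locally uniformly to $r^2/2$.
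\end{Lemma}
\proof
The functions $\tilde u_j+\tau_j^2r^2/2$ are convex, vanish at the origin and are at least $-r/j$. Every subsequence has a further subsequence whose epigraphs converge to that of a lower semicontinuous convex function $u_\infty:\R^2\to[0,\infty]$ with $u_\infty(0)=0$. By Proposition \ref{thick}, the set $K_t^\infty=\{u_\infty\le t\}$ has width at least $\delta\sqrt t$ for every $t>0$, so it has interior points. The convergence is then locally uniform in the interior of $\{u_\infty<\infty\}$; see \cite[Theorems 7.6 and 7.17]{RW}.

The function $\tilde u_j$ solves \eqref{eq} with $W^2$ replaced by $R_j^{-2}+|p|^2$. Hence $u_\infty$ is a viscosity supersolution of
\begin{equation}\label{ls}
\sum_{i,j}\Big(\delta_{ij}-\frac{u_iu_j}{|Du|^2}\Big)u_{ij}=1
\end{equation}
wherever it is finite, and a subsolution in the interior of that set.

For a smooth strictly convex body $C$, let $t_C(P)$ be the time at which the curve shortening flow of $\partial C$ passes through $P\in C$. Then $-t_C$ solves \eqref{ls}, and $\max t_C=|C|/2\pi$ \cite{GH}. The comparison principle for the level set equation \cite{CGG,ES} gives, on $C$,
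$$u_\infty\le t-t_C\ \text{ if }C\subset\mathrm{int}\,K_t^\infty,\qquad u_\infty\ge t-t_C\ \text{ if }K_t^\infty\subset\mathrm{int}\,C .$$
The first inequality and $u_\infty\ge0$ show that $K_t^\infty$ has area at most $2\pi t$, so it is compact. Approximating $K_t^\infty$ from inside and from outside, we see that the curves $\partial K^\infty_{-t}$, $t<0$, move by curve shortening flow.

By \cite{DHS}, a compact convex ancient solution of this flow is a family of shrinking circles or of Angenent ovals. The ovals stay in a fixed strip, which the lower bound on the width excludes. Since $u_\infty\ge0=u_\infty(0)$, we conclude that $u_\infty=r^2/2$. \cvd

\noindent\emph{Proof of Theorem \ref{main1}, part 1).}
Suppose that there are entire solutions $u_j$, with $\tau_j\to0$ and $u_j(0)=0$, that are not left translates of the bowl. Put
$$\eps_j=\limsup_{r\to\infty}\,\big|u_j/r^2-\tfrac12\big|.$$
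By parts 2) and 3) of Theorem \ref{main2}, $\eps_j>0$ for large $j$. Lemma \ref{blow} holds for every choice of sufficiently large $R_j$, so $\eps_j\to0$.

Choose $R_j$ such that $M_j=\eps_jR_j^2\to\infty$, that $|u_j/r^2-\frac12|\le2\eps_j$ for $r\ge R_j/j$, and that $|u_j/r^2-\frac12|\ge\eps_j/2$ at some point of $\partial B_{R_j}$. Since $\PP[0]=1$, Lemma \ref{cpt} applies with $w_j=0$ and $\tau=0$. It gives a nonzero solution of $v_{\theta\theta}+v_s=0$ on $\R^2\setminus\{0\}$ with $|v|\le2r^2$. The $k$-th Fourier coefficient of $v$ is a multiple of $r^{k^2}$. As $k^2\ne2$ for every integer $k$, the bound forces all these coefficients to vanish. This is a contradiction. \cvd

\end{document}
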